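\documentclass[11pt,letterpaper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proofof}[1]{\noindent{\bf Proof of #1}:}{$\hfill\Box$\medskip}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}

\begin{document}

\title{$k$-Trails: Optimal Weight Below Degree $2k-1$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A $k$-trail is a homomorphic image of a connected graph of maximum degree at most $k$. Singh and Zenklusen showed how to find, in a weighted graph, a $(2k-1)$-trail that is no heavier than any $k$-trail. Moln\'ar, Newman, and Seb\H{o} conjectured that degree $2k-2$ is achievable for nonnegative weights.

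We prove this conjecture in two settings, and in both we save a number of units that is linear in $k$. For arbitrary graphs whose weights are positive and differ by a factor of at most $W$, we obtain optimal weight with degree $2k-\Omega(k/W^2)$, provided that $k$ is at least a constant times $W^3$. For weights in $\{0,1\}$ and graphs of maximum degree at most $2k$, we obtain optimal weight with degree $2k-\lfloor k/71\rfloor$. Already for unit weights, such guarantees cannot be certified by the natural linear relaxation. The conjecture remains open for general weights and for small $k$.
\end{abstract}

\section{Introduction}

In a low-degree spanning tree, a single vertex may have to carry many edges. Degree-constrained spanning hierarchies, or $k$-trails, come from network routing~\cite{MDM}. They allow a vertex to be visited several times and bound the degree of each visit. Their algorithmic study was started by Moln\'ar, Newman, and Seb\H{o}~\cite{Sebo} and by Singh and Zenklusen~\cite{SZ}.

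We first recall the relevant notions. All graphs are undirected and loopless, may have parallel edges, and have at least two vertices.

\begin{definition}[$k$-trail]
A graph is the \emph{homomorphic image} of a graph $H$ if it arises from $H$ by identifying vertices while retaining all edges. The vertices of $H$ that are identified into $v$ are the \emph{copies} of $v$. A graph is a \emph{$k$-trail} if it is the homomorphic image of a connected graph of maximum degree at most $k$.
\end{definition}

\begin{definition}[containing a $k$-trail]
A \emph{$k$-trail in} $G=(V,E)$ is a set $U\subseteq E$ for which $(V,U)$ is a $k$-trail. Given weights $w$ on $E$, we write $\OPT$ for the least weight of such a set.
\end{definition}

Deciding whether $G$ contains a $k$-trail is NP-complete, but a graph that contains one is itself a $(k+1)$-trail~\cite{SZ}. The main question about the weighted problem is how far the degree must be relaxed to reach weight $\OPT$. For spanning trees, one additional unit suffices~\cite{SL}. For $k$-trails, the best known bound is $2k-1$, due to Singh and Zenklusen. This is one more than the bound $2k-2$ conjectured in~\cite{Sebo} for nonnegative weights and $k\geq 3$.

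The factor $2$ is inherent in the linear relaxation used in~\cite{SZ}. With negative weights, the bound $2k-1$ is tight against this relaxation. With unit weights, consider a star with $2k-2$ leaves in which one edge is doubled. This graph is a $k$-trail, and every $(2k-3)$-trail in it uses all $2k-1$ edges. The relaxation, however, pays for only a $\frac{k-2}{k-1}$ fraction of the last edge. To get substantially below $2k$, one must therefore compare with a stronger lower bound.

\subsection{Our results}

We assume throughout that $G$ contains a $k$-trail. Our main result applies to all graphs.

\begin{theorem}\label{thm:ratio}
There is a polynomial time algorithm for the following task. Given a graph $G$, positive rational weights whose largest and smallest values differ by a factor of at most $W$, and an integer $k\geq 10^{10}W^3$, it returns a $K$-trail in $G$ of weight at most $\OPT$, where
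\[
K=2k-\Big\lfloor \frac{k}{10^{8}W^2}\Big\rfloor .
\]
\end{theorem}

Thus, for every fixed weight ratio, the conjecture holds for all large $k$, and the factor $2$ is not the right answer. In particular, there is an absolute $\varepsilon>0$ such that, for large $k$, one can efficiently find a $(2-\varepsilon)k$-trail with no more edges than any $k$-trail in $G$.

The proof uses that removing a copy of a vertex always saves weight. This fails in the presence of edges of weight zero. For such edges we use a different method, which works when no vertex can need more than two copies.

\begin{theorem}\label{thm:zeroone}
There is a polynomial time algorithm that, given $k\geq 71$, a graph $G$ of maximum degree at most $2k$, and weights in $\{0,1\}$, returns a $(2k-\lfloor k/71\rfloor)$-trail in $G$ of weight at most $\OPT$.
\end{theorem}

This gives the conjecture on this class for $k\geq 142$. We do not settle the full conjecture: the two theorems leave open both small $k$ and arbitrary nonnegative weights. We have not tried to optimize the constants.

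Several of our ideas have precedents. Splitting vertices while preserving connectivity is the subject of Nash-Williams' theory of detachments~\cite{NW}, and we build on the matroidal view of~\cite{SZ}. The obstacle at $2k$ resembles the factor $2$ in makespan minimization, which was overcome for the restricted assignment problem with two job sizes, without costs, in~\cite{CKL}. Our use of the ellipsoid method is a form of the round-or-cut technique~\cite{CFLP,ASS}. Lagrangian duality is used for cost-preserving rounding in~\cite{BZ}, where constraints may be violated by a large constant factor. Theorem~\ref{thm:zeroone} descends from Haxell's alternating trees~\cite{Haxell} and their use for the Santa Claus problem~\cite{AFS}. It is closest to the matroid versions in~\cite{DRZ,BLMRS}, and we organize it in the style of push-relabel algorithms for matroids~\cite{FM}.

\subsubsection*{Organization of paper}

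Section~\ref{sec:matroid} describes $k$-trails by a matroid and collects the tools we need. Section~\ref{sec:ratio} proves Theorem~\ref{thm:ratio}, and Section~\ref{sec:zeroone} proves Theorem~\ref{thm:zeroone}.

\subsubsection*{Basic terminology}

We write $n=|V|$, $\deg_U(v)=|\delta(v)\cap U|$, and $z_+=\max\{z,0\}$. For a vector $x$ and a set $S$, we let $x(S)=\sum_{i\in S}x_i$. The \emph{nullity} of a set in a matroid is its size minus its rank.

\section{Matroidal description of $k$-trails}\label{sec:matroid}

Give each vertex $v$ an ordered set $\Sigma_v$ of $\deg_E(v)$ new elements, called \emph{sockets}, and let $\Sigma=\bigcup_v\Sigma_v$. Let $\cN$ be the union of two matroids on $E\cup\Sigma$. The first is the graphic matroid of $G$, with all sockets being loops. The second is the transversal matroid in which an edge can be matched to any socket of either endpoint, and a socket can only be matched to itself. Independence in $\cN$ can be tested efficiently.

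For $U\subseteq E$ and integers $0\leq y_v\leq|\Sigma_v|$, let $B(U,y)$ consist of $U$ and all sockets except the first $y_v$ at each $v$. We call $(U,y)$ \emph{feasible} if $B(U,y)$ spans $\cN$, and a \emph{configuration} if $B(U,y)$ is a basis. Thus $(U,y)$ is feasible if and only if $U$ contains a spanning tree together with further edges, of which $y_v$ are assigned to the endpoint $v$, for each $v$. In a configuration, $U$ has no other edges. Sockets of the same vertex are interchangeable, so every basis corresponds to a configuration.

\begin{lemma}\label{lem:config}
\begin{enumerate}[nosep,label=(\roman*)]
\item If $(U,y)$ is a configuration, then $(V,U)$ is the homomorphic image of a tree with $1+y_v$ copies of each $v$.
\item If $(U,y)$ is feasible and $\deg_U(v)\leq K(1+y_v)$ for all $v$, then $U$ is a $K$-trail.
\item Every $K$-trail $U$ belongs to a configuration satisfying these inequalities.
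\end{enumerate}
\end{lemma}
\begin{proof}
For (i), start with the spanning tree, and attach each edge assigned to $v$ as a pendant edge ending in a new copy of $v$. For (ii), assign any remaining edges to arbitrary endpoints and proceed in the same way. By the balancing lemma of~\cite{SZ}, the tree can then be changed so that the degrees of copies of the same vertex differ by at most one.

For (iii), we use that a $K$-trail is the image of a tree of maximum degree at most $K$~\cite{SZ}. Root this tree and choose a copy of least depth of each vertex. The parent edges of the chosen copies form a spanning tree of $G$. Assign the parent edge of every other copy of $v$ to $v$.
\end{proof}

As $G$ is a $(k+1)$-trail, it follows for every $K\geq k+1$ that
\begin{equation}\label{eq:ybar}
(E,\bar y)\text{ is feasible, where }\bar y_v=\lceil \deg_E(v)/K\rceil-1 .
\end{equation}
We fix a configuration $(U^*,y^*)$ of a minimum weight $k$-trail, as in Lemma~\ref{lem:config}(iii).

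We use the following facts about matroids; see~\cite{Schrijver} for the first two.
\begin{enumerate}[label=(M\arabic*)]
\item For bases $B,B'$ and $R\subseteq B\setminus B'$, there is $F\subseteq B'\setminus B$ such that both $(B\setminus R)\cup F$ and $(B'\setminus F)\cup R$ are bases.
\item Suppose that $B$ has minimum weight. By (M1), every $e\in B\setminus B'$ has a partner $f\in B'\setminus B$ such that $B'-f+e$ is a basis and $e$ is no heavier than $f$. Likewise, every $f\in B'\setminus B$ has such a partner $e$. The minimum weight bases are the bases of a matroid.
\item (Kir\'aly, Lau, and Singh~\cite{KLS}.) Consider a matroid with costs, and integer upper bounds on a family of sets such that each element lies in at most two of the sets. If a point of the base polytope satisfies the bounds, then one can efficiently find a basis that costs no more than this point and exceeds each bound by at most one.
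\end{enumerate}

\section{Weights of bounded ratio}\label{sec:ratio}

Scale the weights so that $1\leq w_e\leq W$, and set
\[
c=\Big\lfloor \frac{k}{10^{8}W^2}\Big\rfloor,\quad K=2k-c,\quad \Lambda=2W,\quad
\eta=\frac{1}{10^5W},\quad \epsilon=\frac ck,\quad s=5c,\quad \tau=\frac1{100s}.
\]
The assumption on $k$ gives $c\geq 99W$. Let $q^*\in\{0,1\}^V$ be the indicator vector of the vertices with $y^*_v=0$. Our algorithm works with a fractional guess of $q^*$. If the guess does not lead to a good solution, then the algorithm learns how to improve it.

\begin{theorem}\label{thm:oracle}
Given a rational vector $q\in[0,1]^V$, one can efficiently find a $K$-trail $U_q$ in $G$ and a vector $a\in[-\Lambda,\Lambda]^V$ such that
\[
w(U_q)-\OPT\leq a^{\top}(q-q^*).
\]
\end{theorem}

We first show that this implies our main result.

\medskip
\begin{proofof}{Theorem~\ref{thm:ratio}}
Let all weights be integer multiples of $\gamma$, where $0<\gamma\leq1$. Run the ellipsoid method~\cite{GLS}, starting with a ball containing $[0,1]^V$. If the center $q$ lies outside this cube, cut with a violated facet. Otherwise apply Theorem~\ref{thm:oracle}, record $U_q$, and cut with $a^\top q'\leq a^\top q$. If $a=0$, then $w(U_q)\leq\OPT$ and we stop.

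Suppose that every recorded trail is heavier than $\OPT$. Then $a^\top(q-q^*)\geq\gamma$ in each step. Hence no cut removes a point $q'\in[0,1]^V$ with $\|q'-q^*\|_\infty\leq\gamma/(2n\Lambda)$. These points form a cube of side length $\gamma/(2n\Lambda)$, so this can last only polynomially many steps. After that many steps, we return the lightest recorded trail.
\end{proofof}

The rest of this section proves Theorem~\ref{thm:oracle}. We begin by pricing missing and superfluous copies. Define
\[
h(z)=\begin{cases}-z & \text{if } z\geq0,\\ -\Lambda z& \text{if } z<0.\end{cases}
\]

\begin{lemma}\label{lem:repair}
Let $(U,y)$ be a configuration, and let $m\in\mathbb Z_{\geq0}^V$ satisfy $\deg_U(v)\leq K(1+m_v)-4$ for all $v$. Then one can efficiently find a $K$-trail of weight at most $w(U)+\sum_v h(y_v-m_v)$.
\end{lemma}
\begin{proof}
First lower each $y_v$ to $\min\{y_v,m_v,\bar y_v\}$ by deleting edges assigned to $v$. This saves weight at least $\sum_v(y_v-m_v)_+$.

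Now suppose that some $v$ has degree greater than $K(1+y_v)$ for the current $y$. Then $y_v<\bar y_v$. Remove the next socket of $v$ from the basis. By~\eqref{eq:ybar}, some edge completes the remaining set to a basis. So we can raise $y_v$ by one at the expense of one new edge. We repeat this step as long as necessary. By Lemma~\ref{lem:config}, we end with a $K$-trail.

Let $T$ be the number of steps, and let $i_v$ be the number of new edges at $v$. If $y_v$ was raised, then its final value satisfies $Ky_v<K(1+m_v)-4+i_v$, and hence $y_v\leq m_v+i_v/4$. In terms of the original $y$, we obtain $T\leq\sum_v(m_v-y_v)_++T/2$. The new edges therefore weigh at most $\Lambda\sum_v(m_v-y_v)_+$.
\end{proof}

\subsection{Rounding a linear program}

Let $P$ be the convex hull of the vectors $(\chi^U,y)$ over all configurations. Consider the following linear program, in which missing copies can be bought at price $\Lambda$.
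\begin{equation}\tag{LP}
\begin{aligned}
\min\ & w^\top x+\Lambda\, t(V)\\
& y^0_v+t_v\geq x(\delta(v))/k-1 &&\forall v\in V\\
& y^0_v+t_v\geq 1-q_v &&\forall v\in V\\
& (x,y^0)\in P,\quad t\geq0 .
\end{aligned}
\end{equation}
We can efficiently compute an optimal solution, its value $\val$, and optimal multipliers $\alpha,\mu\geq0$ for the first two families of constraints~\cite{GLS}. Dual feasibility for $t$ gives $\alpha_v+\mu_v\leq\Lambda$. By duality, $\val$ is the minimum over all configurations of
\[
w(U)+\sum_v\alpha_v\big(\deg_U(v)/k-1-y_v\big)+\sum_v\mu_v(1-q_v-y_v).
\]
Up to a constant, this expression equals $w'(B(U,y))$. Here $w'_e=w_e+(\alpha_u+\alpha_v)/k$ for an edge $e=\{u,v\}$, and each socket of $v$ has weight $\alpha_v+\mu_v$. By complementary slackness, $(x,y^0)$ minimizes the same expression over $P$.

Let $B^*=B(U^*,y^*)$, and let $\Delta\geq0$ be the amount by which $w'(B^*)$ exceeds the minimum $w'$-weight of a basis. Since $\deg_{U^*}(v)\leq k(1+y^*_v)$ and $1-y^*_v\leq q^*_v$, we have
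\begin{equation}\label{eq:dual}
\val+\Delta\leq\OPT+\mu^\top(q^*-q).
\end{equation}

Write $\hat y=y^0+t$. Call $v$ \emph{critical} if $1-\eta\leq\hat y_v\leq1+\epsilon$, and let $\Gamma$ be the set of critical vertices. Define
\[
m_v=\begin{cases}0&\text{if }\hat y_v<1-\eta,\\ \max\{1,\lfloor 4\hat y_v/5\rfloor\}&\text{otherwise,}\end{cases}
\qquad\qquad D=m(V\setminus\Gamma).
\]
Critical vertices have $m_v=1$, and all other vertices satisfy $\hat y_v-m_v\geq\epsilon m_v$. Moreover, $m_v\leq|\Sigma_v|$, because $t_v$ is no larger than necessary.

\begin{lemma}\label{lem:round}
One can efficiently find a configuration $(U,y)$ such that $B=B(U,y)$ has minimum $w'$-weight, $\deg_U(v)\leq k(1+\hat y_v)+2$ for all $v$, and
\[
w(U)+\sum_v h(y_v-m_v)\leq\val+\Lambda\sum_{v\in\Gamma}(1-\hat y_v)_+-\frac{\epsilon D+\sigma}{2},
\qquad\text{where }\sigma=\sum_v(y_v-m_v)_+ .
\]
\end{lemma}
\begin{proof}
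Let $\tilde h(z)=h(z)+z_+/2$. Give each edge $e$ cost $w_e$. Give the first $m_v$ sockets of $v$ cost $\Lambda$, and its other sockets cost $1/2$. Up to a constant, $B(U,y)$ then costs $w(U)+\sum_v\tilde h(y_v-m_v)$. No other basis corresponding to $(U,y)$ is cheaper.

The polytope $P$ arises from the base polytope of $\cN$ by aggregating sockets. Up to reflecting and translating coordinates, it is thus an integral base polyhedron, and its intersections with integer boxes are integral~\cite{Schrijver}. Hence $(x,y^0)$ is a convex combination of configurations with $\lfloor y^0\rfloor\leq y\leq\lceil y^0\rceil$. All of them have minimum $w'$-weight. Their average cost is $w^\top x+\sum_v\tilde h(y^0_v-m_v)$, since $\tilde h$ is linear between consecutive integers.

Apply (M3) to the matroid of minimum $w'$-weight bases, with the bounds $\lceil x(\delta(v))\rceil$ on the sets $\delta(v)$. This gives the degree bounds. Since $\tilde h$ is $\Lambda$-Lipschitz, it also gives
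\[
w(U)+\sum_v\tilde h(y_v-m_v)\leq\val+\sum_v\tilde h(\hat y_v-m_v).
\]
A term of the last sum is at most $\Lambda(1-\hat y_v)_+$ if $v$ is critical, and at most $-\epsilon m_v/2$ otherwise. The lemma follows.
\end{proof}

We fix $(U,y)$ and $B$ from now on. With $\rho=\eta k/2$, we have
\begin{equation}\label{eq:room}
\deg_U(v)\leq K(1+m_v)-4-\rho\qquad\forall v\in V.
\end{equation}
If $m_v=0$, this follows from $\deg_U(v)\leq(2-\eta)k+2$ and $\rho\geq c+6$. If $m_v\geq1$, then $\deg_U(v)\leq k+\frac54k(1+m_v)+2$, which is less than $K(1+m_v)$ by at least $0.3k-2$.

So Lemma~\ref{lem:repair} already yields a $K$-trail. Its weight exceeds $\val$ only because the critical vertices were rounded up. Each of them costs at most $\Lambda\eta$, whereas doing without its second copy would save a whole unit.

\subsection{Relieving critical vertices}

A critical vertex has degree at most $2k+c+2$. It can therefore do without its second copy after losing $s/2$ edges. We now choose many vertices for which this is possible at the same time.

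Let $\mathcal B$ be the set of bases of $\cN$ that contain the same sockets as $B$. Their edge sets are the bases of a minor of $\cN$. For $X\subseteq E$, define
\[
\Psi(X)=\min_{B'\in\mathcal B}\big(w'(B')-w'(B)+16\tau\,|B'\cap X|\big).
\]
This function is nonnegative and monotone, and the greedy algorithm evaluates it.

It is also supermodular. To see this, raise the weights of the edges in $X$ by $16\tau$. For $e\notin X$, let $\theta$ be the least threshold such that the other edges of weight at most $\theta$ span $e$ in the minor. Then $\Psi(X+e)-\Psi(X)=\min\{16\tau,(\theta-w'_e)_+\}$, and $\theta$ does not decrease when $X$ grows.

Let $N_v=\delta(v)\setminus U$. We perform $40$ \emph{runs}. Each run starts with $X=\emptyset$ and considers, in any order, the critical vertices that were not accepted in an earlier run. A vertex $v$ is treated as follows.
\begin{enumerate}[nosep]
\item If $\Psi(X\cup N_v)-\Psi(X)>\tau s$, then $v$ is \emph{skipped}.
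\item Otherwise set $P_v=\emptyset$. If $\deg_U(v)\leq3k/2$, then $v$ is \emph{accepted}.
\item Otherwise add edges of $(\delta(v)\cap U)\setminus X$ to $P_v$ one at a time, each increasing $\Psi(X\cup N_v\cup P_v)$ by at most $\tau$. If $|P_v|$ reaches $s$, then $v$ is \emph{accepted}. If no edge can be added before this happens, then $v$ is \emph{rejected}.
\item If $v$ is accepted, replace $X$ by $X\cup N_v\cup P_v$.
\end{enumerate}

\begin{lemma}\label{lem:run}
Let $C$ be the set of vertices accepted in a run. Then at most $32|C|$ vertices are skipped in this run. Moreover, one can efficiently find a $K$-trail of weight at most
\[
w(U)+\sum_vh(y_v-m_v)-0.43\,|C| .
\]
\end{lemma}
\begin{proof}
Let $X$ be the final set of the run. Then $|X\cap U|\leq s|C|$ and $\Psi(X)\leq2\tau s|C|$.

List the edges of $X$ in the order in which they were added, followed by the remaining edges of $E\setminus U$. Let $\psi_e$ be the marginal value of $e$ for $\Psi$ in this order. Using $B$ in the definition of $\Psi$, we see that these values sum to at most $16\tau s|C|$. By supermodularity, $\psi(N_v)>\tau s$ for every skipped vertex $v$. Each edge lies in at most two sets $N_v$, which proves the first statement.

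Let $B'=B(U',y)$ attain $\Psi(X)$ and, subject to this, share as many edges with $B$ as possible. Then $U\setminus U'\subseteq X$. Indeed, any other edge of $U\setminus U'$ could be exchanged into $B'$ by (M2) without increasing the objective. Hence $|U'\setminus U|=|U\setminus U'|\leq s|C|$. As $0\leq w'_e-w_e\leq2\Lambda/k$, we get
\[
w(U')-w(U)\leq\Psi(X)+\frac{2\Lambda}{k}\,s|C|\leq0.03\,|C| .
\]

Furthermore, $|U'\cap X|\leq\Psi(X)/(16\tau)\leq s|C|/8$. So at least half of the vertices $v\in C$ are incident with at most $s/2$ edges of $U'\cap X$. For each such vertex,
\[
\deg_{U'}(v)\leq\deg_U(v)-|P_v|+s/2\leq K-4 ,
\]
and we set $m'_v=0$. For every other vertex $v\in V$, let $i_v=\deg_{U'\setminus U}(v)$ and set
\[
m'_v=m_v+\lceil(i_v-\rho)_+/K\rceil\leq m_v+i_v/\rho .
\]
By~\eqref{eq:room}, Lemma~\ref{lem:repair} applies to $(U',y)$ and $m'$. The slopes of $h$ lie between $-\Lambda$ and $-1$. Replacing $m$ by $m'$ therefore changes $\sum_vh(y_v-m_v)$ by at most
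\[
-|C|/2+2\Lambda s|C|/\rho\leq-0.46\,|C| .\qedhere
\]
\end{proof}

Let $g$ be the largest number of vertices accepted in one run, and let $U_q$ be the $K$-trail obtained from that run. Let $\Gamma'$ be the set of vertices rejected in all $40$ runs. By Lemma~\ref{lem:run}, we have $|\Gamma\setminus\Gamma'|\leq1320g$.

The following lemma states that the optimum must pay for every vertex of $\Gamma'$ that it leaves with a single copy, up to terms that we have already saved.

\begin{lemma}\label{lem:compare}
$\Lambda\,q^*(\Gamma')\leq\Delta+(\epsilon D+\sigma)/2+0.4g$.
\end{lemma}

\begin{proofof}{Theorem~\ref{thm:oracle}}
For a critical vertex, $(1-\hat y_v)_+$ is at most $q_v$ and at most $\eta$. We use the first bound on $\Gamma'$ and the second on $\Gamma\setminus\Gamma'$. Since $1320\Lambda\eta<0.03$, Lemmas~\ref{lem:round} and~\ref{lem:run} give
\[
w(U_q)\leq\val+\Lambda\,q(\Gamma')-(\epsilon D+\sigma)/2-0.4g .
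\]
Adding Lemma~\ref{lem:compare} and using~\eqref{eq:dual}, we obtain
\[
w(U_q)+\Lambda\,q^*(\Gamma')\leq\OPT+\Lambda\,q(\Gamma')+\mu^\top(q^*-q).
\]
The theorem follows with $a=\Lambda\chi^{\Gamma'}-\mu$.
\end{proofof}

It remains to prove the lemma.

\medskip
\begin{proofof}{Lemma~\ref{lem:compare}}
Let $S=\{v\in\Gamma':y^*_v=0\}$, and let $R$ be the set of edges of $U\setminus U^*$ with an endpoint in $S$. Every $v\in S$ satisfies $3k/2<\deg_U(v)\leq3k$ and $\deg_{U^*}(v)\leq k$. Writing $j_v=\deg_{U^*\setminus U}(v)$, we get $\deg_R(v)\geq k/2+j_v$.

By Lemma~\ref{lem:config}(i), the edges of $U$ with both endpoints in $S$ correspond to a forest on $\sum_{v\in S}(1+y_v)\leq2|S|+\sigma$ vertices. Hence
\begin{equation}\label{eq:R}
\frac k2|S|+j(S)-2|S|-\sigma\ \leq\ |R|\ \leq\ 3k|S| .
\end{equation}
By (M1), there is $F\subseteq B^*\setminus B$ such that $B_1=(B\setminus R)\cup F$ and $(B^*\setminus F)\cup R$ are bases. The second basis weighs at least $w'(B)$, so $w'(B_1)\leq w'(B)+\Delta$.

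The sets accepted in different runs are disjoint. There is thus a run whose accepted set $C$ is incident with at most $2|F|/40\leq0.15k|S|$ edges of $F$. We fix this run. Call an element of $F$ \emph{bad} if it is a socket or an edge incident with $S\cup C$. At most $j(S)$ edges of $F$ are incident with $S$. The number of sockets in $F$ is at most
\[
\sum_v(y_v-y^*_v)_+\leq\sigma+D+q^*(\Gamma)\leq\sigma+D+|S|+1320g .
\]
Using (M2), exchange the bad elements of $B_1$ one by one for elements of $R$, without increasing the weight. We obtain a basis $B_2\in\mathcal B$ with $w'(B_2)\leq w'(B)+\Delta$ that avoids $N_v$ for all $v\in S\cup C$. By~\eqref{eq:R},
\begin{equation}\label{eq:lower}
|R\setminus B_2|\geq(0.35k-3)|S|-2\sigma-D-1320g .
\end{equation}

Let $X$ be the final set of the fixed run. For $v\in S$, let $P_v$ be the set at the moment when $v$ was rejected in this run. Put
\[
X^+=X\cup\bigcup_{v\in S}(N_v\cup P_v),\qquad A=X^+\cap U,\qquad R'=R\setminus(B_2\cup A).
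\]
Then $|A|\leq s(g+|S|)$. Every edge of $R'$ was a candidate for some rejected vertex, so its marginal value with respect to a subset of $X^+$ exceeds $\tau$. Supermodularity gives $\Psi(X^+\cup R')\geq\tau|R'|$.

On the other hand, $B_2$ meets $X^+\cup R'$ only in $A$. Therefore $\Psi(X^+\cup R')\leq\Delta+16\tau|A|$. Together, these bounds give
\[
|R\setminus B_2|\leq\Delta/\tau+17s(g+|S|).
\]
We combine this with~\eqref{eq:lower}. Since $0.35k-3-17s\geq k/4$ and $1320+17s\leq100c$,
\[
\frac k4|S|\leq\frac\Delta\tau+2\sigma+D+100cg .
\]
Finally, multiply by $4\Lambda/k=8W/k$. The coefficients of $\Delta$, $\sigma$, $D$, and $g$ become
\[
\frac{4000Wc}{k}\leq1,\qquad\frac{16W}{k}\leq\frac12,\qquad\frac{8W}{k}\leq\frac\epsilon2,\qquad\frac{800Wc}{k}\leq0.4 .
\]
As $|S|=q^*(\Gamma')$, this proves the lemma and completes the proof of Theorem~\ref{thm:ratio}.
\end{proofof}

\section{Weights zero and one}\label{sec:zeroone}

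We now prove Theorem~\ref{thm:zeroone}. In this section, $c=\lfloor k/71\rfloor$ and $K=2k-c$. Let $E_1$ be the set of edges of weight one, and let $\Gamma$ be the set of vertices of degree greater than $K$ in $G$. We identify each $v\in\Gamma$ with its first socket.

Let $\cM$ be the dual of $\cN$, with rank function $r$. For $Z\subseteq E$ and $O\subseteq\Gamma$, the set $Z\cup O$ is independent in $\cM$ if and only if $(E\setminus Z,\chi^O)$ is feasible. By~\eqref{eq:ybar}, $\Gamma$ is independent. Let $p(O)$ be the nullity of $O$ in $\cM/E_1$. A largest set $Z\subseteq E_1$ with $Z\cup O$ independent has size $r(E_1)-p(O)$.

\begin{definition}[state]
A \emph{state} consists of a set $O\subseteq\Gamma$ and pairwise disjoint sets $A_v\subseteq\delta(v)\cap E_1$ of size $c$, one for each $v\in\Gamma\setminus O$, such that $O\cup\bigcup_vA_v$ is independent in $\cM$.
\end{definition}

Given a state, extend $\bigcup_vA_v$ to a largest set $Z\subseteq E_1$ with $Z\cup O$ independent. All degrees in $G$ are at most $2k$. By Lemma~\ref{lem:config}, $E\setminus Z$ is therefore a $K$-trail, and its weight is $|E_1|-r(E_1)+p(O)$.

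The optimum gives a similar structure with much larger sets. A vertex $v\in\Gamma$ with $y^*_v=0$ has at least $k-c+1$ incident edges outside $U^*$. By Hall's theorem, those among these vertices that have at least two such edges of weight zero can be assigned distinct ones. Add the assigned edges to $U^*$, and use them to give these vertices a second copy. We obtain a set $O^*\subseteq\Gamma$ such that, for $Z^*=E_1\setminus U^*$,
\begin{equation}\label{eq:opt}
O^*\cup Z^*\text{ is independent,}\qquad \deg_{Z^*}(v)\geq k-c\quad\forall v\in\Gamma\setminus O^* .
\end{equation}
In particular, $\OPT\geq|E_1|-r(E_1)+p(O^*)$.

\begin{lemma}\label{lem:augment}
There is a polynomial time procedure that, given a state, either fails or returns a state with a smaller value of $p$. It does not fail if $p(O)>p(O^*)$.
\end{lemma}

Theorem~\ref{thm:zeroone} follows by starting with $O=\Gamma$ and applying the procedure until it fails.

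We turn to the proof of Lemma~\ref{lem:augment}, and assume $p(O)>p(O^*)$. We may assume that $O$ spans $\Gamma$ in $\cM/E_1$, since adding an unspanned vertex gives a state with the same value of $p$. Let $O_1$ be the union of the circuits of $\cM/E_1$ contained in $O$. Define
\[
\cG=\big(\cM/(E_1\cup O_1)\big)\big|(\Gamma\setminus O_1),\qquad\cS=(\cM/O_1)\big|E_1 .
\]
Then $p(O_1)=p(O)$, and $D_0=\Gamma\setminus O$ is a basis of the dual matroid $\cG^*$.

If $J$ is independent in $\cG$ and $A$ is independent in $\cS$, then $O_1\cup J\cup A$ is independent in $\cM$ and $p(O_1\cup J)=p(O)$. Removing a vertex of $O_1$ from $O_1\cup J$ lowers $p$ by one. Hence it suffices to find a basis $D$ of $\cG^*$, a vertex $u\in O_1$, and disjoint sets of $c$ incident edges for the vertices of $D+u$, whose union is independent in $\cS$.

We say that $X\subseteq E_1$ \emph{blocks} $v\in\Gamma$ if $\delta(v)\cap E_1$ has rank less than $2c$ in $\cS/X$.

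\begin{lemma}\label{lem:block}
Suppose that $O_1\subseteq Y\subseteq\Gamma$ and that $X$ blocks every vertex of $Y$. Then the nullity of $Y\setminus O_1$ in $\cG$ is less than $|X|/(32c)$.
\end{lemma}
\begin{proof}
Let $S=Y\setminus O^*$, and let $R$ be the set of edges of $Z^*$ incident with $S$. By~\eqref{eq:opt}, we have $|R|\geq(k-c)|S|/2\geq35c|S|$. Moreover, the rank of $R$ in $\cS$ is at least $|R|-|O_1\setminus O^*|\geq|R|-|S|$. Since $X$ blocks $S$, this rank is at most $|X|+2c|S|$. Hence $|S|\leq|X|/(32c)$. The nullity in question is
\[
p(Y)-p(O_1)\leq p(O^*)+|S|-p(O)<|S| .\qedhere
\]
\end{proof}

\begin{proofof}{Lemma~\ref{lem:augment}}
Choose a maximal family of disjoint sets of $2c$ edges, each contained in $\delta(u)\cap E_1$ for some $u\in O_1$, whose union is independent in $\cS$. We call these sets \emph{targets}, and let $t$ be their number. Their union blocks every vertex of $O_1$. Lemma~\ref{lem:block} with $Y=O_1$ thus shows $t\geq1$. We will make room for half of one target.

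\emph{Claims and labels.} Let $L$ be the least positive integer with $4^L>8n$. We maintain a basis $D$ of $\cG^*$. Each of its vertices holds a \emph{claim}, which is a set of incident edges with a level in $\{0,\dots,L+1\}$. Initially $D=D_0$, and $v\in D_0$ holds $A_v$ at level $0$. The targets have level $L+\frac12$.

For $1\leq\ell\leq L$, let $X_\ell$ consist of the edges of the targets and of all claims made so far at level at least $\ell$. This includes claims that have since been given up.

The \emph{label} of a vertex holding a claim is the level of that claim. The label of any other $v\in\Gamma\setminus O_1$ is the least $\ell\in\{1,\dots,L\}$ such that $X_\ell$ does not block $v$. If there is no such $\ell$, the label is $L+1$ for $v\in D_0$, and $\infty$ otherwise. When a vertex of label $\ell\leq L$ makes a claim, it claims $2c$ incident edges that are independent in $\cS/X_\ell$, at level $\ell$. When a vertex $v$ of label $L+1$ makes a claim, it claims its original set $A_v$, at level $L+1$. Labels never decrease.

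\emph{The procedure.} We also maintain a set of \emph{live} edges that is independent in $\cS$. Each live edge belongs to one claim or target and has its level. Initially the live edges are those of the sets $A_v$. We insert the edges of the targets, and later those of each new claim, one at a time. If an insertion creates a circuit, we delete an edge of lowest level from it. Here an edge that is already live is regarded as parallel to its new copy.

The deleted edge always has strictly lower level than the inserted one. For claims of level at most $L$, this follows from independence in $\cS/X_\ell$. For the targets and for level $L+1$, it follows from the independence of their respective unions.

While some $v\in D$ has fewer than $c$ live edges in its claim, we do the following. Vertex $v$ gives up the claim, and its remaining edges cease to be live. Among all $u$ such that $D-v+u$ is a basis of $\cG^*$, including $u=v$, we choose one of least label. We replace $v$ by $u$, and $u$ makes a claim.

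Since labels only increase, this exchange keeps $D$ a basis of minimum label. As $D_0$ has finite labels, so does $D$. Claims of level $L+1$ are never given up, and each new claim of level $\ell\leq L$ enlarges $X_\ell$. So the procedure stops after polynomially many steps.

\emph{Analysis.} For $\ell\geq1$, let $n_\ell$ be the total number of claims made at level at least $\ell$, with $n_{L+2}=0$. Fix $0\leq\ell\leq L$. A claim of level greater than $\ell$ that was given up lost more than $c$ edges to claims of level at least $\ell+2$, because the targets were inserted before it. There are thus at most $2n_{\ell+2}$ such claims. For $\ell=0$, this gives
\[
n_1\leq n+2n_2 .
\]

For $\ell\geq1$, let $Y$ be the set of vertices blocked by the final set $X_\ell$. It contains $O_1$ and every vertex of label greater than $\ell$. Since $D$ has minimum label, it has as few elements of label greater than $\ell$ as any basis of $\cG^*$. Their number is therefore at most the nullity of $Y\setminus O_1$ in $\cG$. Using Lemma~\ref{lem:block} and $|X_\ell|\leq2c(t+n_\ell)$, we obtain
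\[
n_{\ell+1}\leq\frac{t+n_\ell}{16}+2n_{\ell+2}\qquad(1\leq\ell\leq L).
\]

Let $\nu=\max_{1\leq\ell\leq L+1}4^{\ell-L-1}n_\ell$. If the maximum is attained at $\ell=1$, then the first inequality gives $\nu\leq4^{-L}n+\nu/2$, so $\nu<1/4$. Otherwise the second inequality gives $\nu\leq t/16+\nu/4+\nu/2$, so $\nu\leq t/4$. In both cases, $n_{L+1}\leq\nu<t$.

Edges of targets are deleted only by claims of level $L+1$, and each of these has $c$ edges. Fewer than $ct$ target edges are therefore deleted, and some target, say at $u\in O_1$, retains at least $c$ live edges. Every vertex of $D$ has at least $c$ live edges as well. This yields the required state.

If $p(O)\leq p(O^*)$, the same procedure still runs in polynomial time. We let it fail when no target retains $c$ live edges. This completes the proof of the lemma and of Theorem~\ref{thm:zeroone}.
\end{proofof}

\end{document}
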